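# Sharp minimax rates for log-concave score estimation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis, Feng, Reeve, Xu and Samworth determined, up to logarithmic factors, the minimax risk of estimating the score of a univariate log-concave density under either a Hölder condition or a tail condition. We determine both risks up to constants, in every dimension $d$ and for all values of the class parameters. For $\beta$-Hölder log-densities with $1\le\beta\le2$, the rate is $n^{-2\beta/((d+3)\beta+2)}$. Under the tail condition of index $\gamma$, it is $n^{-\min\{2\gamma/(d+1),\,2/(d+5)\}}$, with an extra factor $\log n$ exactly when $d=1$ and $\gamma=1/3$. A single estimator attains all these rates without knowing the class.

## 1. Problem and results

Let $\mathcal F_d$ be the set of continuous log-concave densities $f=e^{-V}$ on $\mathbb R^d$. The score $\psi=-\nabla V$ exists almost everywhere on $\Omega=\{f>0\}$. We observe $n$ independent points with density $f$, and write $X$ for a generic such point. Put
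$$
\mathcal L(\hat\psi,f)=\int|\hat\psi-\psi|^2f,\qquad I(f)=\int|\psi|^2f,\qquad 
\mathcal M_n(\mathcal G)=\inf_{\hat\psi}\sup_{f\in\mathcal G}\mathbb E\,\mathcal L(\hat\psi,f).
$$
For $L,r>0$ we consider two classes of densities $f\in\mathcal F_d$ with $I(f)\le r$.

* **The Hölder class** $\mathcal H_d(\beta,L,r)$, for $\beta\in[1,2]$. Here $f>0$ everywhere, and $|\psi(x)-\psi(y)|\le L|x-y|^{\beta-1}$ wherever the score exists.
* **The tail class** $\mathcal T_d(\gamma,L,r)$, for $\gamma\in(0,1]$. Here $\mathbb P\big(|\psi(X)|>Lu^{-(1-\gamma)/2}\big)\le u$ for all $u\in(0,1]$. For $\gamma=1$ this says that the score is bounded by $L$.

For $d=1$, the first class is $\mathcal F_{\beta,L,r}$ of Lewis et al. [1]. Their tail class $\mathcal J_{\gamma,L,r}$ is defined by $|\psi|\le L\min(F,1-F)^{-(1-\gamma)/2}$, where $F$ is the distribution function. It satisfies
$$
\mathcal T_1(\gamma,L,r)\subset\mathcal J_{\gamma,L,r}\subset\mathcal T_1(\gamma,\sqrt2L,r).
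$$
The first inclusion holds because monotonicity of $\psi$ gives $\mathbb P(|\psi(X)|\ge|\psi(x)|)\ge\min(F(x),1-F(x))$. The second holds because $2\min(F(X),1-F(X))$ is uniform. Our results for $\mathcal T_1$ therefore apply to $\mathcal J_{\gamma,L,r}$.

### Previous results

To my knowledge, the best bounds for these classes are those of [1], which concern $d=1$. For fixed $L,r$ they read
$$
n^{-\frac{\beta}{2\beta+1}}\lesssim\mathcal M_n(\mathcal H_1)\lesssim n^{-\frac{\beta}{2\beta+1}}(\log n)^{\frac{4\beta-2}{2\beta+1}},
$$
$$
n^{-(\gamma\wedge\frac13)}\lesssim\mathcal M_n(\mathcal T_1)\lesssim n^{-(\gamma\wedge\frac13)}(\log n)^{(\gamma\wedge\frac13)+\mathbf 1\{\gamma=1/3\}}.
$$
That paper also tracks the dependence on $L$ and $r$. It gives upper bounds holding with probability $1-\delta$ in terms of $n^{-1}\log(n^2/\delta)$.

In general dimension, Wibisono, Wu and Yang [2] treat sub-Gaussian densities with $(\beta-1)$-Hölder score, $\beta\in(1,2]$, without a shape constraint. They obtain the rate $n^{-2(\beta-1)/(2\beta+d)}$ up to logarithms, and a matching lower bound for $\beta=2$. More recent work on compact domains [3, 4] also relies on smoothness rather than shape. I know of no earlier minimax rate for the score that exploits log-concavity when $d\ge2$.

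### New results

Write
$$
a_\beta=\frac{2\beta}{(d+3)\beta+2},\qquad\text{so that}\qquad a_1=\frac2{d+5},\quad a_2=\frac2{d+4}.
$$

**Theorem 1.** Let $d,n\ge1$, $\beta\in[1,2]$ and $L,r>0$. Put $\bar r=r\wedge L^{2/\beta}$ and $N=1\vee n(\bar r/L^{2/\beta})^{(d+1)/2}$. Then
$$
\mathcal M_n\big(\mathcal H_d(\beta,L,r)\big)\asymp_d\ \bar r\,N^{-a_\beta}.
$$

**Theorem 2.** Let $d,n\ge1$, $\gamma\in(0,1]$ and $L,r>0$. Put $\bar r=r\wedge L^2$ and $N=1\vee n(\bar r/L^2)^{(d+1)/(2\gamma)}$. Then
$$
\mathcal M_n\big(\mathcal T_d(\gamma,L,r)\big)\asymp_{d,\gamma}
\begin{cases}
\bar r\,N^{-1/3}\log(eN)&\text{if }d=1\text{ and }\gamma=1/3,\\[3pt]
\bar r\,N^{-\min\{\frac{2\gamma}{d+1},\,\frac2{d+5}\}}&\text{otherwise.}
\end{cases}
$$

The estimator of Section 3 attains the upper bounds in both theorems. It does not depend on $\beta,\gamma,L$ or $r$.

**Corollary 3.** For each $\delta\in(0,1)$ there is an estimator, independent of the class, with the following property. On each class above, with probability at least $1-\delta$, its loss is at most a constant times the stated rate with $n$ replaced by $n/\log(e/\delta)$.

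These results improve on earlier work in three ways.

1. **For $d=1$, every logarithmic gap in the risk bounds of [1] is closed.** At $\gamma=1/3$ neither earlier bound is sharp. They are $n^{-1/3}$ and $n^{-1/3}\log^{4/3}n$, and the true rate is $n^{-1/3}\log n$.
2. **For $d\ge2$, the minimax rates are determined.** The exponent $a_\beta$ exceeds the smoothness-only exponent $2(\beta-1)/(2\beta+d)$ for every $\beta<2$. The elbow of the tail class moves to $\gamma=(d+1)/(d+5)$, where it carries no logarithm.
3. **The high-probability bounds of [1] are sharpened.** For $d=1$, $\gamma\ne1/3$ and $\delta\le1/4$, Corollary 3 matches the minimax quantile lower bound of [1] up to a constant.

I do not claim an optimal dependence on $\delta$ in the other cases, nor that the estimator can be computed efficiently.

The proof uses several existing ideas. Cai and Low [5] showed that convexity permits pointwise adaptation without logarithmic loss in one dimension. Our local neighbourhoods are Macbeath regions, and (15) below is a log-concave analogue of the classical wet-part bound; see Bárány and Larman [6]. Lemma 4 uses the log-Laplace change of variables of Klartag [7]. Bounding the measure of the set where the pointwise error is large follows [1]. The lower bounds build on the staircase and flattened-Beta constructions of [1], and on sphere packings as in [8].

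## 2. Local geometry

Constants $c,C>0$ may change from line to line. They depend only on $d$, and also on $\gamma$ when we treat the tail class. For a convex body $K$, write $|K|$ for its volume, $\|\cdot\|_K$ for its gauge and $K^\circ$ for its polar. Let $Q=[-1,1]^d$. We use three standard facts.

* **John's theorem.** For a symmetric convex body $K$ there is a centred ellipsoid $E$ with $E\subset K\subset\sqrt dE$. In particular, $|K||K^\circ|\le C$.
* **Isotropic bounds** [8, 9]. Every upper semicontinuous log-concave density $g$ with mean zero and identity covariance satisfies
$$c\,\mathbf 1\{|y|\le c\}\le g(y)\le Ce^{-c|y|}.\tag{1}$$
* **The rearrangement inequality.** For nonnegative random variables, $\mathbb E[UW]\le\int_0^1U^*W^*$, where $^*$ denotes decreasing rearrangement.

For $f\in\mathcal F_d$, $x\in\Omega$ and a unit vector $\theta$, define
$$
M_x=\{v:V(x\pm v)\le V(x)+1\},\qquad m(x)=f(x)|M_x|,\qquad t_\theta(x)=\|\theta\|_{M_x}.
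$$
The set $M_x$ is a symmetric convex body. Convexity gives
$$
|V(x+v)-V(x)|\le\|v\|_{M_x}\quad(v\in M_x),\qquad |\langle\psi(x),\theta\rangle|\le t_\theta(x).\tag{2}
$$
It follows that
$$
y\in x+\tfrac14M_x\quad\Longrightarrow\quad\tfrac12M_x\subset M_y,\tag{3}
$$
since then $V(y\pm v)\le V(x)+\frac34\le V(y)+1$ for $v\in\frac12M_x$.

Next, for $0<\epsilon\le1$, put
$$
D_x(v)=\tfrac12\{V(x+v)+V(x-v)\}-V(x),\qquad K_x(\epsilon)=\{v\in M_x:D_x(v)\le\epsilon\}.
$$
The function $D_x$ is nonnegative, even and convex, and $D_x(0)=0$. Hence $K_x(1)=M_x$ and
$$
K_x(\epsilon)\subset K_x(\epsilon')\subset(\epsilon'/\epsilon)K_x(\epsilon)\qquad(\epsilon\le\epsilon'\le1).\tag{4}
$$
Thus $|K_x(\epsilon)|$ is continuous and nondecreasing in $\epsilon$, and $\epsilon\|\theta\|_{K_x(\epsilon)}$ is nondecreasing.

If $nm(x)>1$, let $\epsilon_x$ be the unique solution of
$$
nf(x)\,\epsilon^2\,|K_x(\epsilon)|=1.
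$$
Otherwise let $\epsilon_x=1$. Our benchmark for the pointwise error is
$$
\omega_\theta(x)=\epsilon_x\|\theta\|_{K_x(\epsilon_x)}\le t_\theta(x).
$$

The first lemma will show that $K_x(\epsilon)$ can have small volume at only a few points $x$.

**Lemma 4.** Let $U$ be convex and continuous on a convex body $S$, and let $\epsilon>0$. For $x\in\operatorname{int}S$, put
$$
K(x)=\{v:x\pm v\in S,\ \tfrac12(U(x+v)+U(x-v))-U(x)\le\epsilon\}.
$$
There is a diffeomorphism $\Phi:\operatorname{int}S\to\mathbb R^d$ such that
$$
\det\Phi'(x)\ge\frac{c\,\epsilon^d}{|K(x)|^2},\qquad \langle\Phi(x),y-x\rangle\le U(y)-U(x)+C\epsilon\quad(y\in S).
$$

*Proof.* For $\xi\in\mathbb R^d$, let $\pi_\xi$ be the density on $S$ proportional to $\exp\{(\langle\xi,y\rangle-U(y))/\epsilon\}$, and let $\Sigma_\xi$ be its covariance matrix. The map from $\xi$ to the mean of $\pi_\xi$ is smooth, with derivative $\Sigma_\xi/\epsilon$. It is a bijection onto $\operatorname{int}S$, because for each interior point $x$ the function
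$$
\xi\mapsto\log\int_Se^{(\langle\xi,y-x\rangle-U(y))/\epsilon}\,dy
$$
is strictly convex and coercive. Let $\Phi$ be the inverse map.

Fix $x$, put $\xi=\Phi(x)$, and let $E$ be the image of the unit ball under $\Sigma_\xi^{1/2}$. By (1), $\pi_\xi\le C\pi_\xi(x)$ everywhere. Taking logarithms gives the second assertion.

Also by (1), $\pi_\xi(x\pm v)\ge c\,\pi_\xi(x)$ for $v\in cE$. For these $v$ we have $x\pm v\in S$, and the second difference of $U$ is at most $C\epsilon$. By convexity, $c'E\subset K(x)$. Hence $\det\Phi'(x)=\epsilon^d/\det\Sigma_\xi\ge c\,\epsilon^d/|K(x)|^2$. ∎

The second lemma shows that finitely many cell probabilities can certify that $V$ is nearly affine. Let $G=\{-2,-1,0,1,2\}^d$.

**Lemma 5.** Let $w:\mathbb R^d\to[-\infty,\infty)$ be concave and let $\eta\ge0$. Suppose that, for each $z\in G$, some weighted average of $e^w$ over $z+Q/2$ lies in $[e^{-\eta},e^\eta]$. Then $|w|\le5\eta$ on $Q$.

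*Proof.* Each corner cell $z+Q/2$, with $z\in\{\pm2\}^d$, contains a point where $w\ge-\eta$. The convex hull of these $2^d$ points contains $\frac32Q$, because its support function is at least $\frac32\|\cdot\|_1$. So $w\ge-\eta$ on $\frac32Q$.

There is also $y_0\in Q/2$ with $w(y_0)\le\eta$. For $y\in Q$, the point $y'=\frac32y_0-\frac12y$ lies in $\frac32Q$, and $y_0=\frac13y+\frac23y'$. Hence $w(y)\le3w(y_0)-2w(y')\le5\eta$. ∎

## 3. The estimator and its pointwise risk

Give matrices the $\ell_\infty\to\ell_\infty$ operator norm, so that $\|B^{-1}A\|\le s$ means $AQ\subset sBQ$. For invertible $A,B$, put
$$
\Delta(A,B)=\max\{\|A^{-1}B\|,\|B^{-1}A\|\}\ge1.
$$
Fix a maximal family $\mathcal A$ of invertible matrices such that $\Delta(A,A')\ge2$ for distinct members.

If $\Delta(A,B)\le s$, $\Delta(A',B)\le s$ and $\|B^{-1}A-B^{-1}A'\|<1/s$, then $\Delta(A,A')<2$. A volume comparison therefore gives $\#\{A\in\mathcal A:\Delta(A,B)\le s\}\le(3s^2)^{d^2}$. So $\mathcal A$ is countable and, with $q=2d^2+1$,
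$$
\sum_{A\in\mathcal A}\Delta(A,B)^{-q}\le C\qquad\text{for every invertible }B.\tag{5}
$$

**The estimator.** Fix $x\in\mathbb R^d$. For $A\in\mathcal A$ and $z\in G$, let $N_{A,z}$ be the number of observations in the cell $x+A(z+Q/2)$. Call $A$ *admissible* if
$$
\min_zN_{A,z}\ge2q+16\qquad\text{and}\qquad\max_zN_{A,z}\le3\min_zN_{A,z}.
$$
For admissible $A$, define a slope and a criterion by
$$
b_A=\Big(\log\frac{N_{A,e_j}}{N_{A,0}}\Big)_{j=1}^d,\qquad
\Gamma(A)=\max_{z\in G}\Big|\log\frac{N_{A,z}}{N_{A,0}}-\langle b_A,z\rangle\Big|+N_{A,0}^{-1/2}.
$$
For fixed $n$, the criterion takes finitely many values. Let $\hat A$ be its first minimiser in a fixed enumeration of $\mathcal A$, and set
$$
\hat\psi(x)=\hat A^{-\top}b_{\hat A}.
$$
If no matrix is admissible, set $\hat\psi(x)=0$. This estimator is jointly measurable in $x$ and the data.

**Proposition 6.** Let $f\in\mathcal F_d$, and let $x\in\Omega$ be a point where $V$ is differentiable. For every unit vector $\theta$,
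$$
\mathbb E\langle\hat\psi(x)-\psi(x),\theta\rangle^2\le C\,\omega_\theta(x)^2.
$$

*Proof.* Write $\epsilon=\epsilon_x$, $K=K_x(\epsilon)$ and $M=M_x$. Then $nf(x)|K|\le\epsilon^{-2}$, with equality if $\epsilon<1$. By John's theorem and the maximality of $\mathcal A$, there is $B\in\mathcal A$ with
$$
cK\subset BQ\subset K/10.
$$
Put $\Delta_A=\Delta(A,B)$ and $\nu_A=|\det A|/|\det B|$. Cramer's rule gives
$$
AQ\subset\lambda BQ\quad\Longrightarrow\quad\nu_A\le\lambda^d\ \text{ and }\ \Delta_A\le\max\{\lambda,\,C\lambda^{d-1}/\nu_A\}.\tag{6}
$$

Let $\mu_{A,z}=\mathbb EN_{A,z}$, and let $h(k,\mu)=k\log(k/\mu)-k+\mu\ge(\sqrt k-\sqrt\mu)^2$. The Chernoff bound gives $\mathbb P(h(N_{A,z},\mu_{A,z})>y)\le2e^{-y}$. By (5) and a union bound, the variable
$$
Z=1\vee\sup_{A,z}\big\{h(N_{A,z},\mu_{A,z})-q\log\Delta_A\big\}
$$
satisfies $\mathbb P(Z>y)\le Ce^{-y}$.

**Step 1: a crude bound for all admissible matrices.** Fix $A$ and let $s=\max_{v\in AQ}\|v\|_M$. We claim that $f\le e^{2-s}f(x)$ throughout one of the cells of $A$.

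If $s\le1$, the central cell works, by (2). If $s>1$, let $T=\{v:V(x+v)\le V(x)+1\}$. Since $M=T\cap(-T)$ and $AQ$ is symmetric, $\max_{AQ}\|\cdot\|_T=s$. Choose a linear functional $\ell\le\|\cdot\|_T$ with $\max_{AQ}\ell=s$. For a suitable $z\in\{\pm2\}^d$, we have $\ell\ge\frac32s$ on $A(z+Q/2)$. On that set, convexity gives $V(x+v)-V(x)\ge\|v\|_T\ge s$. This proves the claim.

The expected count $\mu$ of this cell is therefore at most $C\epsilon^{-2}\nu_Ae^{-s}$. By (4), $AQ\subset\lambda BQ$ with $\lambda=C(1+s)/\epsilon\ge1$. So (6) gives $\Delta_A\le C\lambda^{d+1}/\nu_A$, and hence
$$
\mu\le C_1\epsilon^{-d-3}/\Delta_A.
$$
Suppose that $A$ is admissible and $\Delta_A\ge(eC_1\epsilon^{-d-3})^2$. Then $e\mu\le\Delta_A^{-1/2}$, while the count $k$ of the cell is at least $2q+16$. Thus
$$
Z+q\log\Delta_A\ge h(k,\mu)\ge k\log\frac{k}{e\mu}\ge(q+8)\log\Delta_A.
$$
Consequently every admissible $A$ satisfies
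$$
\Delta_A\le C\epsilon^{-2d-6}e^{Z/8}.\tag{7}
$$
Now $\|b_A\|_\infty\le\log3$ and $\|\theta\|_{AQ}\le C\Delta_A\|\theta\|_K$. Also $|\langle\psi(x),\theta\rangle|\le\|\theta\|_K$, by (2). So, whether or not an admissible matrix exists,
$$
|\langle\hat\psi(x)-\psi(x),\theta\rangle|\le C\epsilon^{-2d-6}e^{Z/8}\|\theta\|_K.\tag{8}
$$

**Step 2: a sharp bound when $Z$ is moderate.** Suppose that $\epsilon\le\epsilon_0$, a sufficiently small constant, and that $Z\le\epsilon^{-1/2}$.

All cells of $B$ lie in $x+K/4$. For $v\in K$,
$$
0\le V(x+v)-V(x)+\langle\psi(x),v\rangle\le2D_x(v)\le2\epsilon.
$$
Together with (2), this shows that $\mu_{B,z}\asymp\epsilon^{-2}$, that these means are within a factor $e^{1/2}$ of each other, and that
$$
\log(\mu_{B,z}/\mu_{B,0})=\langle B^\top\psi(x),z\rangle+O(\epsilon).
$$
Since $|\sqrt{N_{B,z}}-\sqrt{\mu_{B,z}}|\le\sqrt Z$, we have $\log N_{B,z}=\log\mu_{B,z}+O(\epsilon\sqrt Z)$. So $B$ is admissible and $\Gamma(B)\le C\epsilon\sqrt Z$.

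Now let $A=\hat A$. Then $\Gamma(A)\le C\epsilon\sqrt Z$, and in particular $N_{A,z}\ge c/(\epsilon^2Z)$ for all $z$. Put $W=Z+q\log\Delta_A$. By (7), $W\le C\epsilon^{-1/2}$. Moreover,
$$
\Big|\sqrt{\mu_{A,z}/N_{A,z}}-1\Big|\le\sqrt{W/N_{A,z}}\le C\epsilon W\le\tfrac12.
$$
Therefore
$$
\big|\log(\mu_{A,z}/N_{A,0})-\langle b_A,z\rangle\big|\le\eta:=C\epsilon W\le1\qquad(z\in G).
$$

Set $w(y)=-V(x+Ay)-\langle b_A,y\rangle-\alpha$, where $\alpha$ is chosen so that
$$
n|\det A|\,e^\alpha\int_{Q/2}e^{\langle b_A,y\rangle}dy=N_{A,0}.
$$
The average of $e^w$ over $z+Q/2$, with weight proportional to $e^{\langle b_A,y\rangle}$, equals $\mu_{A,z}e^{-\langle b_A,z\rangle}/N_{A,0}$. Lemma 5 therefore gives $|w|\le5\eta$ on $Q$. This has three consequences.

1. We have $\nabla w(0)=A^\top(\psi(x)-\hat\psi(x))$. By concavity, $|\langle\hat\psi(x)-\psi(x),v\rangle|\le10\eta$ for $v\in AQ$.
2. For $v\in AQ$, we have $|V(x+v)-V(x)|\le C$ and $D_x(v)\le10\eta$. By convexity, $AQ\subset CWK\subset C'W\,BQ$.
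3. Since $f\le Cf(x)$ on the central cell, $nf(x)|\det A|\ge c\mu_{A,0}\ge c/(\epsilon^2Z)$. So $\nu_A\ge c/W$.

By the last two points and (6), $\Delta_A\le CW^d$. Hence $W\le Z+C+C\log W$, which forces $W\le CZ$. The first point now gives
$$
|\langle\hat\psi(x)-\psi(x),\theta\rangle|\le10\eta\|\theta\|_{AQ}\le CZ^{d+1}\epsilon\|\theta\|_K.\tag{9}
$$

**Step 3: expectations.** If $\epsilon>\epsilon_0$, then (8) suffices. Otherwise (8) and (9) bound the mean squared error by
$$
C\|\theta\|_K^2\Big\{\epsilon^2\,\mathbb EZ^{2d+2}+\epsilon^{-4d-12}\,\mathbb E\big[e^{Z/4};Z>\epsilon^{-1/2}\big]\Big\}\le C\epsilon^2\|\theta\|_K^2.\qquad∎
$$

## 4. The integrated risk

Let $\mathcal R_\theta=\mathbb E\int\langle\hat\psi-\psi,\theta\rangle^2f$. The risk is $\sum_j\mathcal R_{e_j}$, so it suffices to bound $\mathcal R_\theta$ for each unit vector $\theta$.

**Proposition 7.** (a) For every $f\in\mathcal F_d$,
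$$
\mathcal R_\theta\le C\,\mathbb E\big[t_\theta(X)^2\min\{1,(nm(X))^{-a_1}\}\big].
$$
(b) For $f\in\mathcal H_d(\beta,1,r)$ and $a=a_\beta$,
$$
\mathcal R_\theta\le C\,\mathbb E\big[\{t_\theta(X)^2+t_\theta(X)^{2-a}\}(nm(X))^{-a}\big].
$$

*Proof.* We first reduce to local averages. Let $Y_x$ be uniform on $x+M_x/4$. If $x\in y+M_y/8$, then applying (3) twice gives $y\in x+M_x/4$ and $M_x\subset2M_y$. Also $f(y)\le ef(x)$, by (2). Proposition 6 and Fubini's theorem give
$$
\mathcal R_\theta\le C\iint\frac{\mathbf 1\{x\in y+M_y/8\}}{|M_y/8|}\,\omega_\theta(y)^2f(y)\,dx\,dy\le C\int\mathbb E[\omega_\theta(Y_x)^2]\,f(x)\,dx.\tag{10}
$$
Fix $x$, and write $M=M_x$, $Y=Y_x$, $t=t_\theta(x)$, $n_x=nm(x)$ and $\omega=\omega_\theta(Y)$. By (3), $\omega\le t_\theta(Y)\le2t$.

**A volume estimate.** We show that
$$
\mathbb P(\epsilon_Y>\epsilon)\le Cn_x^{-2}\epsilon^{-(d+4)}\qquad(\epsilon>0).\tag{11}
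$$
We may assume $\epsilon<1$. Apply Lemma 4 to $V$ on $S=x+M/2$, and let $y\in x+M/4$. By (3), the set $K(y)$ of that lemma lies in $K_y(\epsilon)$. By (2), $\langle\Phi(y),v\rangle\le C$ for $v\in M/4$, so $\Phi(y)\in CM^\circ$. A change of variables gives
$$
\int_{x+M/4}\frac{\epsilon^d}{|K_y(\epsilon)|^2}\,dy\le C|M^\circ|\le\frac C{|M|}.
$$
If $\epsilon_y>\epsilon$, then $|K_y(\epsilon)|<1/(nf(y)\epsilon^2)\le C|M|/(n_x\epsilon^2)$. Markov's inequality now gives (11).

**A directional estimate.** We show that
$$
\mathbb P\big(\epsilon\|\theta\|_{K_Y(\epsilon)}>\zeta\big)\le C\epsilon t^2/\zeta^2\qquad(0<\epsilon\le1,\ \zeta>0).\tag{12}
$$
Put $v=\epsilon\theta/\zeta$, so that the right side is $C\|v\|_M^2/\epsilon$. The bound is trivial if $\|v\|_M>1/4$. Otherwise $v\in M_Y$, and the event in (12) is $\{D_Y(v)>\epsilon\}$.

By John's theorem and mollification, there is a smooth $\chi$ with $\mathbf 1_{x+M/4}\le\chi\le\mathbf 1_{x+M/2}$ whose second differences with step $v$ are at most $C\|v\|_M^2$ in absolute value. These differences vanish outside $x+\frac34M$. So, by (2),
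$$
\int\chi(y)D_y(v)\,dy=\int\{V(y)-V(x)\}\,\frac{\chi(y+v)+\chi(y-v)-2\chi(y)}2\,dy\le C\|v\|_M^2|M|.
$$
Since $D_y(v)\ge0$, Markov's inequality gives (12).

**Proof of (a).** Recall that $\epsilon\|\theta\|_{K_y(\epsilon)}$ is nondecreasing in $\epsilon$. So (11) and (12) give, for $\epsilon\le1$,
$$
\mathbb P(\omega>\zeta)\le C\big\{\epsilon t^2/\zeta^2+n_x^{-2}\epsilon^{-(d+4)}\big\}.
$$
This also holds for $\epsilon>1$, because $\omega\le2t$. Taking $\epsilon=(\zeta/(tn_x))^{a_1}$ gives $\mathbb P(\omega>\zeta)\le Cn_x^{-a_1}(t/\zeta)^{2-a_1}$. Integrating,
$$
\mathbb E(\omega\wedge\zeta_0)^2\le Ct^2\Big(\frac{\zeta_0}{tn_x}\Big)^{a_1}\qquad(\zeta_0>0).\tag{13}
$$
With $\zeta_0=2t$, this and the bound $\omega\le 2t$ give $\mathbb E\omega^2\le Ct^2\min\{1,n_x^{-a_1}\}$. Now use (10).

**Proof of (b).** The Hölder condition gives $D_y(v)\le|v|^\beta$. Hence $\omega\le\max\{2t\epsilon_Y,\epsilon_Y^{1-1/\beta}\}$, and for any $\epsilon>0$,
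$$
\omega^2\le4t^2\epsilon_Y^2+\big(\omega\wedge\epsilon^{1-1/\beta}\big)^2+\epsilon_Y^{2-2/\beta}\mathbf 1\{\epsilon_Y>\epsilon\}.
$$
Take $\epsilon=(tn_x)^{-a}$, and note that $1/a=(d+3)/2+1/\beta$. The three terms have the following expectations.

* By (11), the first is at most $Ct^2\min\{1,n_x^{-4/(d+4)}\}\le Ct^2n_x^{-a}$.
* By (13), the second is at most $Ct^2\epsilon^{a_1(d+5)/2}=Ct^2\epsilon$.
* By (11), the third is at most $Cn_x^{-2}\epsilon^{-(d+2+2/\beta)}=Ct^2\epsilon$.

Thus $\mathbb E\omega^2\le C(t^2+t^{2-a})n_x^{-a}$, and (10) completes the proof. ∎

## 5. The distributions of $t_\theta(X)$ and $m(X)$

From now on write $t=t_\theta(X)$, $m=m(X)$ and $\psi_\theta=\langle\psi(X),\theta\rangle$.

**Lemma 8.** With $\bar r$ as in the corresponding theorem, $\mathbb Et^2\le C\bar r$ on both $\mathcal T_d(\gamma,L,r)$ and $\mathcal H_d(\beta,1,r)$. Moreover:

(a) On $\mathcal T_d(\gamma,L,r)$, we have $t^*(u)^2\le C\min\{\bar r/u,\ L^2u^{\gamma-1}\}$.

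(b) On $\mathcal H_d(\beta,1,r)$, we have $t^*(u)\le C\min\{(\bar r/u)^{1/2},(\bar r/u)^{1/(d+4)}\}$.

*Proof.* We first show that, for every $f\in\mathcal F_d$ and $\lambda>0$,
$$
\mathbb P(t>\lambda)\le\frac e\lambda\,\mathbb E\big[|\psi_\theta|;\,|\psi_\theta|>\lambda\big].\tag{14}
$$
Let $g=e^{-\varphi}$ be the restriction of $f$ to a line parallel to $\theta$ that meets $\Omega$. At a point $s$ of this line, $t_\theta>\lambda$ means that $\varphi(s+1/\lambda)>\varphi(s)+1$ or $\varphi(s-1/\lambda)>\varphi(s)+1$. By symmetry, it suffices to treat the first alternative.

If the right derivative $\varphi'$ never exceeds $\lambda$, this alternative cannot occur, by continuity of $g$. Otherwise let $s_\lambda=\inf\{s:\varphi'(s)>\lambda\}$. The alternative forces $s>s_\lambda-1/\lambda$. By convexity, $g(s)\le g(s_\lambda)e^{-\lambda(s-s_\lambda)}$ for all $s$. So the integral of $g$ over these points is at most
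$$
\frac e\lambda\,g(s_\lambda)=\frac e\lambda\int_{\{\varphi'>\lambda\}}\varphi'g.
$$
Integrating over lines proves (14). Integrating (14) against $2\lambda\,d\lambda$ gives $\mathbb Et^2\le2eI(f)$.

(a) Here $I(f)\le\min(r,L^2/\gamma)\le\bar r/\gamma$. So $\mathbb Et^2\le C\bar r$, and $t^*(u)^2\le C\bar r/u$. If $\gamma=1$, then (14) gives $t\le L$. If $\gamma<1$, put $p=2/(1-\gamma)>2$. The tail condition says $\mathbb P(|\psi(X)|>\lambda)\le(L/\lambda)^p$, and (14) gives $\mathbb P(t>\lambda)\le2e(L/\lambda)^p$. This proves (a).

(b) Here $\bar r=r\wedge1$. On almost every line, the Hölder condition gives $s_{\lambda+2}\ge s_\lambda+1$ whenever $s_{\lambda+2}$ exists. Hence, for $\lambda\ge5$,
$$
g(s_\lambda)\le e^{2-\lambda}g(s_{\lambda-2})\le e^{2-\lambda}g(s_3).
$$
Since $g$ decreases on $[s_1,s_3]$, an interval of length at least one, $g(s_3)\le\int g$. Also $g(s_3)=\int_{\{\varphi'>3\}}\varphi'g\le\int\varphi'^2g$. Integrating over lines gives $\mathbb P(t>\lambda)\le C\bar re^{-\lambda}$ for $\lambda\ge5$.

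In particular $\mathbb Et^2\le C$. Since also $\mathbb Et^2\le2er$, we get $\mathbb Et^2\le C\bar r$. Therefore $\mathbb P(t>\lambda)\le C\bar r\min\{\lambda^{-2},\lambda^{-(d+4)}\}$ for all $\lambda>0$, which proves (b). ∎

**Lemma 9.** For every $f\in\mathcal F_d$ and $s>0$,
$$
\mathbb P(m\le s)\le Cs^{2/(d+1)}.\tag{15}
$$
If $d\ge2$, there is also $\sigma=\sigma(f,\theta)>0$ such that, for all $s,\lambda>0$,
$$
\mathbb P(t>\lambda)\le\frac C{\sigma\lambda},\qquad
\mathbb P(m\le s,\ t\le\lambda)\le C\big((\sigma\lambda)^{1/2}s^2\big)^{1/(d+1/2)}.\tag{16}
$$

*Proof.* Suppose first that $d=1$, and write $M_x=[-\rho,\rho]$. Either $V(x+\rho)$ or $V(x-\rho)$ equals $V(x)+1$; say the former. Then $f(x+v)\le ef(x)$ for $0\le v\le\rho$, and $f(x+v)\le f(x)e^{-v/\rho}$ for $v\ge\rho$. Hence $\min(F(x),1-F(x))\le Cm(x)$, which gives (15).

Now let $d\ge2$. The law of $m$ is invariant under invertible affine maps. Choose such a map that makes $X$ isotropic and whose linear part sends $\theta$ to $e_1/\sigma$, for some $\sigma>0$. We work in the new coordinates, where $\sigma t$ becomes $t_{e_1}(X)$.

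For integers $k\ge0$, put
$$
\Omega_k=\{k\le V-\min V<k+1\},\qquad S_k=\{V-\min V\le k+2\}.
$$
By (1), $f\le Ce^{-k}$ on $\Omega_k$, and $S_k$ lies in a ball of radius $C(k+1)$. For $x\in\Omega_k$, convexity gives
$$
M_x\subset\{v:x\pm v\in S_k\}\subset2M_x.
$$
If $t_{e_j}(x)>y$, then $x$ lies within $2/y$ of an end of its chord of $S_k$ in direction $e_j$. Therefore
$$
\big|\{x\in\Omega_k:\max_jt_{e_j}(x)>y\}\big|\le C(k+1)^{d-1}/y.\tag{17}
$$
Multiplying by $Ce^{-k}$ and summing over $k$ proves the first part of (16).

Apply Lemma 4 on $S_k$ with $U=0$ and $\epsilon=1$. For $x\in\Omega_k$, it gives $|\Phi_j(x)|\le Ct_{e_j}(x)$ and $\det\Phi'(x)\ge c|M_x|^{-2}$. If $m(x)\le s$, then $|M_x|\le Ce^ks$. A change of variables gives, for $\vartheta\in\{0,\frac12\}$,
$$
\begin{aligned}
\big|\{x\in\Omega_k:\ m(x)\le s,\ t_{e_1}(x)\le\sigma\lambda,\ \max_jt_{e_j}(x)\le y\}\big|
&\le Ce^{2k}s^2y^{d-1}\min(y,\sigma\lambda)\\
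&\le Ce^{2k}s^2y^{d-\vartheta}(\sigma\lambda)^\vartheta.
\end{aligned}
$$
Add (17), choose $1/y=(e^{2k}s^2(\sigma\lambda)^\vartheta)^{1/(d+1-\vartheta)}$, multiply by $Ce^{-k}$ and sum over $k$. The series converges because $2/(d+1-\vartheta)\le4/5$. We obtain
$$
\mathbb P(m\le s,\ t\le\lambda)\le C\big(s^2(\sigma\lambda)^\vartheta\big)^{1/(d+1-\vartheta)}.
$$
Taking $\vartheta=0$ and $\lambda\to\infty$ gives (15). Taking $\vartheta=\frac12$ completes (16). ∎

## 6. Proofs of the upper bounds

The dilation $f\mapsto\lambda^df(\lambda\,\cdot)$ multiplies the loss and the Fisher information by $\lambda^2$, and the Hölder constant by $\lambda^\beta$. It maps our estimator to one of the same form, with a rescaled family $\mathcal A$. No constant above depends on the choice of $\mathcal A$. We may therefore take $L=1$ in Theorem 1.

By Proposition 7(a) and Lemma 8, $\mathcal R_\theta\le C\bar r$ on both classes. So we may assume $N>1$. By (15), $(1/m)^*(u)\le Cu^{-(d+1)/2}$.

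**Theorem 1.** Let $a=a_\beta\in[\frac2{d+5},\frac2{d+4}]$. Apply Proposition 7(b), Lemma 8(b) and the rearrangement inequality, and substitute $u=\bar rw$. This gives
$$
\begin{aligned}
\mathcal R_\theta&\le Cn^{-a}\int_0^1\{t^*(u)^2+t^*(u)^{2-a}\}\,u^{-a(d+1)/2}\,du\\
&\le C\bar rN^{-a}\Big\{\int_0^1w^{-\frac{d+3}{d+4}}dw+\int_1^\infty w^{-1-ad/2}dw\Big\}\le C\bar rN^{-a}.
\end{aligned}
$$

**Theorem 2.** Put $\gamma_d=(d+1)/(d+5)$, $u_0=(\bar r/L^2)^{1/\gamma}$ and $w_0=N^{-2/(d+1)}$. Apply Proposition 7(a), Lemma 8(a) and the rearrangement inequality, and substitute $u=u_0w$. This gives
$$
\mathcal R_\theta\le C\bar r\Big\{\int_0^{w_0}w^{\gamma-1}dw+N^{-a_1}\int_{w_0}^1w^{\gamma-\gamma_d-1}dw+N^{-a_1}\int_1^\infty w^{-1-\gamma_d}dw\Big\}.
$$
The expression in braces is at most a constant times

* $N^{-2\gamma/(d+1)}$, if $\gamma<\gamma_d$;
* $N^{-a_1}\log(eN)$, if $\gamma=\gamma_d$;
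* $N^{-a_1}$, if $\gamma>\gamma_d$.

It remains to remove the logarithm when $d\ge2$ and $\gamma=\gamma_d$. In this case $p=2/(1-\gamma)=(d+5)/2$, and the target is $\bar rN^{-a_1}=L^2n^{-a_1}$.

For $\lambda\in2^{\mathbb Z}$, let $E_\lambda=\{\lambda/2<t\le\lambda\}$ and $P_\lambda=\mathbb P(E_\lambda)$. By Lemma 8(a) and (16),
$$
P_\lambda\le C\min\{(L/\lambda)^p,\ (\sigma\lambda)^{-1}\}.
$$
By (16) again, the decreasing rearrangement of $m^{-2}\mathbf 1_{E_\lambda}$ is at most $C(\sigma\lambda)^{1/2}u^{-(d+1/2)}$. It vanishes for $u>P_\lambda$. Raise this bound to the power $1/(d+5)$ and integrate. With $z_\lambda=(\lambda/L)^p/(\sigma\lambda)$, we obtain
$$
\mathbb E[t^2m^{-a_1};E_\lambda]\le C\lambda^2P_\lambda^{2/p}(\sigma\lambda P_\lambda)^{\frac1{2d+10}}\le CL^2\min\Big\{z_\lambda^{2/p},\ z_\lambda^{-\frac1{2d+10}}\Big\}.
$$
The numbers $z_\lambda$ form a geometric progression with ratio $2^{p-1}>1$. So the sum over $\lambda$ is at most $CL^2$, and Proposition 7(a) gives $\mathcal R_\theta\le CL^2n^{-a_1}$. ∎

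**Corollary 3.** We use the standard median device. Let $k=\lceil32\log(e/\delta)\rceil$. If $k>n$, use the zero estimator. Its loss is $I(f)\le C\bar r$, by (2) and Lemma 8.

Otherwise, apply our estimator to $k$ disjoint blocks of $\lfloor n/k\rfloor$ observations, and take the coordinatewise median at each $x$. Let $\rho$ be the risk bound for one block, and call a block good if its loss is at most $8\rho$. By the Markov and Hoeffding inequalities, at least $3k/4$ blocks are good with probability at least $1-e^{-k/32}\ge1-\delta$.

For each $x$ and each coordinate, at least $k/2$ blocks have absolute error no smaller than that of the median. On the event above, at least $k/4$ of these are good. So the squared error of the median is at most $4/k$ times the sum of the squared errors of the good blocks. Integrating gives a loss of at most $32\rho$. ∎

## 7. Proofs of the lower bounds

We use the following form of Assouad's lemma.

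**Lemma 10.** Let $f_0\in\mathcal F_d$. Let $b_1,\dots,b_J$ be Lipschitz functions with $|b_j|\le1$ and disjoint compact supports $E_j\subset\{f_0>0\}$. For $\tau\in\{0,1\}^J$, let $f_\tau$ be the density proportional to $f_0\exp(-\sum_j\tau_jb_j)$. There is an absolute constant $c_*>0$ such that, if $n\int b_j^2f_0\le c_*$ for all $j$, then
$$
\mathcal M_n(\{f_\tau\})\ge c\sum_j\int|\nabla b_j|^2f_0.
$$

*Proof.* We have $e^{-2}f_0\le f_\tau\le e^2f_0$. Suppose that $\tau$ and $\tau'$ differ only in coordinate $j$. Apply the inequality $\big\|g/\|g\|-g'/\|g'\|\big\|\le2\|g-g'\|/\|g\|$ in $L^2$ to the square roots of the unnormalised densities. This gives $\int(\sqrt{f_\tau}-\sqrt{f_{\tau'}})^2\le C\int b_j^2f_0$. For small $c_*$, the two sample laws are therefore within $1/2$ in total variation.

For any estimate $\tilde\psi$,
$$
\int_{E_j}|\tilde\psi-\psi_\tau|^2f_0+\int_{E_j}|\tilde\psi-\psi_{\tau'}|^2f_0\ge\tfrac12\int|\nabla b_j|^2f_0.
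$$
Integrate against the minimum of the two sample densities, average over $\tau$, and sum over $j$. ∎

### 7.1 A radial construction

**Proposition 11.** There is $C_0=C_0(d)\ge1$ with the following property. For every $R\ge1$, $\beta\in[1,2]$ and $n\ge1$, there is a finite family $\mathcal G\subset\mathcal F_d$ of positive densities satisfying
$$
|\psi|\le C_0,\qquad|\psi(x)-\psi(y)|\le C_0|x-y|^{\beta-1},\qquad\mathbb P(\psi(X)\ne0)\le C_0/R,
$$
and such that
$$
\mathcal M_n(\mathcal G)\ge cR^{-1}\big(1\vee nR^{-(d+1)/2}\big)^{-a_\beta}.
$$

*Proof.* Put
$$
\epsilon=\big(1\vee nR^{-(d+1)/2}\big)^{-a_\beta},\qquad w=\epsilon^{1/\beta},\qquad\ell=\sqrt{\epsilon R},\qquad k=\lfloor w^{1-\beta}\rfloor.
$$
Then $\epsilon\le w\le1$, $w\le\ell\le R$ and $kw\le1$.

**The base density.** For $1\le i\le k$, let $I_i\subset[R+1,R+2]$ be the open interval of length $w$ with left endpoint $R+1+(i-1)/k$. These intervals are disjoint. Define $H$ on $[0,\infty)$ by $H(0)=H'(0)=0$ and
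$$
H''=\mathbf 1_{[R,R+1]}+w^{\beta-2}\sum_{i=1}^k\mathbf 1_{I_i}.
$$
Then $0\le H'\le2$, and $H'\ge1$ on $[R+1,\infty)$. An interval of length $s\le1$ meets at most $ks+2$ of the $I_i$. So the increment of $H'$ over it is at most
$$
s+w^{\beta-2}(s\wedge w)(ks+2)\le4s^{\beta-1}.
$$

Let $V_0(x)=H(|x|)$ and $f_0\propto e^{-V_0}$. The function $V_0$ is convex. Its gradient $H'(|x|)\,x/(|x|\vee1)$ is bounded by $2$ and is $(\beta-1)$-Hölder with constant $C$. Moreover, $f_0\asymp R^{-d}$ on $\{|x|\le R+2\}$, and $\int_{|x|>R}f_0\le C/R$.

**The perturbations.** Choose an $(\ell/R)$-separated set $\Theta$ of unit vectors with $\#\Theta\ge c(R/\ell)^{d-1}$. Fix a nonzero smooth radial function $\phi$ supported in the unit ball. Let $\rho_i$ be the midpoint of $I_i$. For $\theta\in\Theta$ and a small constant $c_1$, put
$$
A_\theta=\tfrac1{10}\big\{w\,\theta\theta^\top+\ell(\mathrm{Id}-\theta\theta^\top)\big\},\qquad b_{i,\theta}(x)=c_1\epsilon\,\phi\big(A_\theta^{-1}(x-\rho_i\theta)\big).
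$$
If $x$ lies in the support of $b_{i,\theta}$ and $\bar x=x/|x|$, then
$$
\big||x|-\rho_i\big|\le\frac w{10}+\frac{\ell^2}{200R}<\frac w2,\qquad|\bar x-\theta|\le\frac\ell{10R}.
$$
So $|x|\in I_i$, and the supports are disjoint. At such a point $x$,
$$
v^\top\nabla^2V_0\,v=w^{\beta-2}\langle\bar x,v\rangle^2+\frac{H'(|x|)}{|x|}\big(|v|^2-\langle\bar x,v\rangle^2\big)\ge\frac13\Big\{w^{\beta-2}\langle\bar x,v\rangle^2+\frac{|v|^2}R\Big\}.
$$
On the other hand, since $\epsilon w^{-2}(\ell/R)^2\le1/R$,
$$
|v^\top\nabla^2b_{i,\theta}\,v|\le Cc_1\epsilon\Big\{\frac{\langle\theta,v\rangle^2}{w^2}+\frac{|v|^2}{\ell^2}\Big\}\le Cc_1\Big\{w^{\beta-2}\langle\bar x,v\rangle^2+\frac{|v|^2}R\Big\}.
$$
For small $c_1$, every density $f_\tau$ of Lemma 10 is therefore log-concave.

Any sum of distinct perturbations has gradient bounded by $Cw^{\beta-1}$ and Hessian bounded by $Cw^{\beta-2}$. Its gradient is thus $(\beta-1)$-Hölder with constant $C$. Since $f_\tau\asymp f_0$ and $\psi_\tau=0$ on $\{|x|\le R\}$, the family $\mathcal G=\{f_\tau\}$ has the three stated properties.

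**The risk.** For small $c_1$,
$$
n\int b_{i,\theta}^2f_0\le Cc_1^2\,n\epsilon^2w\ell^{d-1}R^{-d}=Cc_1^2\,nR^{-(d+1)/2}\epsilon^{1/a_\beta}\le c_*.
$$
Also $\int|\nabla b_{i,\theta}|^2f_0\ge c(\epsilon/w)^2w\ell^{d-1}R^{-d}$, and there are at least $cw^{1-\beta}(R/\ell)^{d-1}$ perturbations. Lemma 10 gives $\mathcal M_n(\mathcal G)\ge c\,\epsilon^2w^{-\beta}/R=c\,\epsilon/R$. ∎

Every member of $\mathcal G$ has Fisher information at most $C_0^3/R$.

**Lower bound in Theorem 1.** Take $R=L^{2/\beta}/\bar r$, and dilate $\mathcal G$ by $\lambda=C_0^{-3/2}L^{1/\beta}$. The resulting family lies in $\mathcal H_d(\beta,L,r)$. Its minimax risk is at least $c\lambda^2R^{-1}N^{-a_\beta}\ge c\bar rN^{-a_\beta}$. ∎

**Lower bound in Theorem 2, without the logarithm.** Let $u_0=(\bar r/L^2)^{1/\gamma}$. Take $\beta=1$ and any $R\ge1/u_0$, and dilate $\mathcal G$ by $\lambda=C_0^{-3/2}LR^{(1-\gamma)/2}$. The Fisher information is then at most $L^2R^{-\gamma}\le\bar r$.

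The tail condition holds for $u\ge C_0/R$, because $\mathbb P(\psi(X)\ne0)\le C_0/R$. It holds for $u<C_0/R$, because then $|\psi|\le C_0\lambda\le Lu^{-(1-\gamma)/2}$. Hence
$$
\mathcal M_n(\mathcal T_d(\gamma,L,r))\ge cL^2R^{-\gamma}\big(1\vee nR^{-(d+1)/2}\big)^{-a_1}.
$$
The choice $R=1/u_0$ gives $c\bar rN^{-2/(d+5)}$. The choice $R=N^{2/(d+1)}/u_0$ gives $c\bar rN^{-2\gamma/(d+1)}$. ∎

### 7.2 The logarithm at $d=1$, $\gamma=1/3$

Let $R=(L^2/\bar r)^3\ge1$, so that $N=1\vee(n/R)$. Define $g$ on $(0,R+1]$ as follows:

* $g(2^{-j})=4^{-j}$ for integers $j\ge0$;
* $\log g$ is affine between consecutive points $2^{-j}$;
* $g=1$ on $[1,R+1]$.

Extend $g$ by symmetry about $R+1$, and by zero outside $(0,2R+2)$. Then $f_0=g/\int g$ belongs to $\mathcal F_1$, and $f_0(x)\asymp x^2/R$ on $(0,2]$. The derivative of $-\log g$ jumps upwards by at least $2^j\log4>2^j$ at the point $2^{-j}$.

For integers $0\le j\le\frac13\log_2N$ and a small constant $c_2\le1/4$, put
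$$
\epsilon_j=c_22^jN^{-1/3},\qquad b_j(x)=\tfrac12\big(\epsilon_j-|2^jx-1|\big)_+.
$$
These functions have disjoint supports. The only downward jump of $b_j'$ has size $2^j$ and occurs at $2^{-j}$. So every $f_\tau$ is log-concave. Moreover, for small $c_2$,
$$
n\int b_j^2f_0\le\frac{Cn\epsilon_j^38^{-j}}R\le Cc_2^3\le c_*,\qquad
\int(b_j')^2f_0\ge\frac{c\,\epsilon_j2^{-j}}R\ge\frac{cN^{-1/3}}R.
$$
There are at least $c\log(eN)$ indices $j$. By Lemma 10, the minimax risk of this family is at least $cR^{-1}N^{-1/3}\log(eN)$.

At distance $y$ from the nearest end of the support, each score $\psi_\tau$ is bounded in absolute value by $C/y$, and it vanishes if $y>5/4$. So, under $f_\tau$,
$$
\mathbb P(|\psi_\tau(X)|>s)\le CR^{-1}\min(1,s^{-3}),\qquad I(f_\tau)\le C/R.
$$
Dilate by $\lambda=c_3LR^{1/3}$, with $c_3$ small. The resulting densities satisfy $\mathbb P(|\psi(X)|>s)\le(L/s)^3$ and $I(f)\le L^2R^{-1/3}=\bar r$. They therefore lie in $\mathcal T_1(\frac13,L,r)$, and their minimax risk is at least $c\bar rN^{-1/3}\log(eN)$. This completes the proof of Theorem 2. ∎
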